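\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\sHom}{\mathcal Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Tangent bundles on simply connected Calabi--Yau manifolds]{Rigid and Obstructed Tangent Bundles on Simply Connected Calabi--Yau Manifolds}
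\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Calabi--Yau manifold, tangent bundle, rigidity, flop, crepant resolution, obstruction}

\begin{document}
\begin{abstract}
We construct a simply connected projective Calabi--Yau threefold whose tangent bundle is infinitesimally rigid. It is obtained from the crepant resolution of $E^3/\mu_3$ by flopping $52$ rational curves, and each flop removes four of the $208$ first-order deformations of the tangent bundle. We then show that in every dimension $n\ge3$ there is a simply connected Calabi--Yau manifold with holonomy $SU(n)$ and rigid tangent bundle, and another one whose stable tangent bundle is obstructed. This settles two questions of Huybrechts in the simply connected case, which Wan's recent examples left open.
\end{abstract}
\maketitle

\section{Introduction}

The first-order deformations of the tangent bundle of a fixed complex manifold $X$ form the space $H^1(X,\End T_X)$. On a Calabi--Yau threefold this space is Serre dual to the obstruction space $H^2(X,\End T_X)$, so Riemann--Roch gives no information about it. Among the questions raised by Huybrechts in \cite[\S2]{Huy} are the following two.
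\begin{enumerate}
\item[(a)] Is there a Calabi--Yau threefold with $H^1(X,\End T_X)=0$?
\item[(b)] Is there one for which $T_X$ has a singular deformation space?
\end{enumerate}
Wan \cite[Theorems~1.2 and~1.5]{Wan} answered both by means of free quotients. For (a), the fundamental group is $(\ZZ/2)^3$, and the universal cover has $h^1(\End T)=112$. For (b), the fundamental group is infinite, and the tangent bundle is a sum of flat line bundles. The case of simply connected threefolds is left open at the end of \cite{Wan}. We answer both questions in that case, and in all higher dimensions as well.

\begin{convention}\label{conv}
A \emph{strict Calabi--Yau $n$-fold} is a smooth, connected and simply connected complex projective variety $X$ of dimension $n\ge2$ with $K_X\simeq\OO_X$ and $H^q(X,\OO_X)=0$ for $0<q<n$. We say that $T_X$ is \emph{rigid} if $H^1(X,\End T_X)=0$. We write $\Def_X(T_X)$ for the base of the semiuniversal deformation of $T_X$ on the fixed manifold $X$, and $\End_0$ for trace-free endomorphisms.
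\end{convention}

\subsection{Rigidity and Peternell's question}
Let $\omega=e^{2\pi i/3}$ and $E=\CC/\ZZ[\omega]$. Let $X_0$ be the crepant resolution of $E^3/\mu_3$, where $\mu_3=\langle\omega\rangle$ acts by scalars. Our main result is the case $k=52$ of the following statement.

\begin{theorem}\label{thm:three}
For each $k=0,1,\ldots,52$ there is a strict Calabi--Yau threefold $X_k$, obtained from $X_0$ by flopping $k$ disjoint rational curves, such that
\[
h^1(X_k,\End T_{X_k})=208-4k.
\]
In particular, the projective threefold $X=X_{52}$ satisfies
\[
H^1(X,\End T_X)=0,\quad \pi_1(X)=\{1\},\quad
(h^{1,1}(X),h^{2,1}(X))=(36,0),
\]
and $T_X$ is slope-stable for every polarization.
\end{theorem}

The proof rests on a dimension count. The space $H^1(X_0,\End T_{X_0})$ is spanned by classes attached to vector fields on the $27$ exceptional planes. Restriction to a $(-1,-1)$-curve imposes four linear conditions on this space. If the conditions imposed by several curves are independent, then flopping these curves leaves exactly the classes that satisfy them. We find $52$ curves whose conditions are independent and whose flop is projective.

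A different construction, using Hilbert schemes of points on Enriques surfaces and cubic surfaces, covers all higher dimensions.

\begin{theorem}\label{thm:all}
A strict Calabi--Yau $n$-fold with rigid tangent bundle exists if and only if $n\ge3$.
\end{theorem}

Peternell \cite[Question~1.6]{Pet} proposed a list of the compact K\"ahler manifolds with $H^1(X,\End_0T_X)=0$, and confirmed it for surfaces. The list consists of projective spaces, certain ball quotients, and certain products of ball quotients.

\begin{corollary}
Peternell's proposed list is incomplete in every dimension $n\ge3$, even among simply connected projective manifolds.
\end{corollary}

\begin{proof}
The manifolds of Theorem~\ref{thm:all} have $H^1(X,\End_0T_X)=0$. Being simply connected, they are not covered by a product of balls. Having trivial canonical bundle, they are not projective spaces.
\end{proof}

\subsection{Obstructed stable tangent bundles}
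Classes attached to vector fields on divisors also answer question (b). Their products can be computed as residues at a point where three divisors meet.

\begin{theorem}\label{thm:obs}
For every $n\ge3$ there are a strict Calabi--Yau $n$-fold $X$ and a class $\alpha\in H^1(X,\End T_X)$ with $\alpha\cup\alpha\ne0$. Thus $T_X$ is slope-stable for every polarization and $\Def_X(T_X)$ is singular.
\end{theorem}

This range is also optimal, since simple sheaves on K3 surfaces are unobstructed \cite{Muk}.

\subsection{Relation to earlier work and organization}
The closest earlier results are those of \cite{Wan}. Among hyper-K\"ahler fourfolds, the tangent bundle is rigid for $\mathrm{K3}^{[2]}$ type by Gavran \cite{Gav}, and obstructed for generalized Kummer type by Bottini \cite{Bot}.

The threefold $X_0$ is classical \cite{Bea2,SW}, and contractions of rational curves on it are studied in \cite{FG}. Its tangent-bundle deformations have been counted in the string theory literature, see \cite{AP}; we rederive the count because we need explicit classes. The construction of deformations of $T_X$ from vector fields on a divisor appears in \cite[\S2]{Pet}. That paper also gives nonrigidity criteria, with exceptions, for Calabi--Yau threefolds admitting birational contractions. The threefold $X_{52}$ has a small contraction, so such a contraction does not by itself force $T_X$ to deform.

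Aspinwall \cite{Asp} observed in noncompact toric examples that the number of tangent-bundle deformations can depend on the crepant resolution. Restriction of deformations to rational curves is studied in \cite{Huy,AG}. Aspinwall also found a nonzero Yoneda product on the resolution of $\CC^3/\frac17(1,2,4)$ \cite[\S7]{Asp}. The configuration of divisors in Theorem~\ref{thm:obs} is taken from that example. What we add is its realization in compact strict Calabi--Yau manifolds, and a proof that the product remains nonzero there.

Section~\ref{sec:prelim} introduces the classes attached to divisors and describes the effect of a flop. Theorems~\ref{thm:three}, \ref{thm:all} and~\ref{thm:obs} are proved in Sections~\ref{sec:three}, \ref{sec:higher} and~\ref{sec:obs}, respectively.

\section{Deformation-theoretic preliminaries}\label{sec:prelim}

We use three standard facts. First, a strict Calabi--Yau $n$-fold has a Ricci-flat metric with holonomy $SU(n)$ in every K\"ahler class \cite{Yau,Bea1}. Its tangent bundle is then an irreducible Hermite--Einstein bundle, hence slope-stable for every polarization \cite[Theorem~5.8.3]{Kob}. This proves all the stability assertions above.

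Second, the obstruction to extending $\alpha\in H^1(X,\End T_X)$ to second order is its Yoneda square $\alpha\cup\alpha$. If some square is nonzero, then $\Def_X(T_X)$ is singular; see \cite[Appendix~A]{Huy}.

Third, let $\mathcal F$ be a vector bundle on a smooth variety $X$, and let $B\subset X$ be closed of codimension at least $c$. Then \cite[\S3]{Har}
\begin{equation}\label{eq:depth}
H^q_B(X,\mathcal F)=0\qquad(q<c).
\end{equation}
Hence restriction to $X\setminus B$ is bijective on $H^q$ for $q\le c-2$, and injective for $q=c-1$.

\subsection{Classes attached to a divisor}
Let $D$ be a smooth divisor in a smooth variety $X$, with normal bundle $N_D$ and local equation $\tau$. The sheaf of principal parts
\[
\mathcal P_D=(\End T_X)(D)/\End T_X=\End(T_X|_D)\otimes N_D
\]
contains $\sHom(N_D,T_D)\otimes N_D=T_D$ as a subbundle. A vector field $\xi$ on $D$ corresponds to the principal part of $\tilde\xi\otimes d\tau/\tau$, where $\tilde\xi$ is any local extension of $\xi$. The connecting homomorphism gives a linear map
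\[
\kappa_D:H^0(D,T_D)\longrightarrow H^1(X,\End T_X).
\]

For a vector space $V$, let $\PP(V)$ be the space of lines in $V$. An endomorphism $\Phi$ of $V$ induces a vector field $\xi_\Phi$ on $\PP(V)$, and this identifies $H^0(\PP(V),T_{\PP(V)})$ with $\End V/\CC\cdot\mathrm{id}$.

\begin{lemma}\label{lem:pole}
Let $\dim V=k\ge2$. Consider the quotient by $\mu_k$ of the blow-up of $V$ at the origin, with exceptional divisor $D=\PP(V)$. Each $\Phi\in\End V$, viewed as a constant section of $\End T_V$, descends to a section of $(\End T)(D)$ on this quotient. Its principal part is $\frac1k\xi_\Phi\in H^0(D,T_D)$.
\end{lemma}

\begin{proof}
Use a chart $z_j=sw_j$ with $w_1=1$. The quotient has coordinates $\tau=s^k,w_2,\ldots,w_k$, and
\[
s^{-1}dz_j=dw_j+\frac{w_j}{k}\frac{d\tau}{\tau},\qquad
s\partial_{z_1}=k\tau\partial_\tau-\sum_{i\ge2}w_i\partial_{w_i},\qquad
s\partial_{z_i}=\partial_{w_i}\quad(i\ge2).
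\]
Thus $\partial_{z_i}\otimes dz_j$ differs from $\frac1k(z_j\partial_{z_i})\otimes d\tau/\tau$ by a regular section.
\end{proof}

\subsection{The effect of a flop}
Let $C$ be a $(-1,-1)$-curve in a smooth threefold $X$; that is, $C\simeq\PP^1$ and $N_C\simeq\OO(-1)^{\oplus2}$. Restricting an endomorphism to $T_C$ and projecting to $N_C$ gives
\[
\rho_C:H^1(X,\End T_X)\longrightarrow H^1(C,\Omega^1_C\otimes N_C)\simeq\CC^4.
\]

Contracting such a curve produces a node; see \cite[\S5]{Reid}. The model of a node is the variety of $2\times2$ matrices of rank at most one. Its two small resolutions $W$ and $W^+$ record a line containing the columns, respectively the rows, of the matrix. Each is the total space of $\OO(-1)^{\oplus2}$. We denote the zero sections by $C$ and $C^+$, and put $W^\circ=W\setminus C=W^+\setminus C^+$.

\begin{lemma}\label{lem:node}
In this model the following hold.
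\begin{enumerate}
\item The map $\rho_C:H^1(W,\End T_W)\to H^1(C,\Omega^1_C\otimes N_C)$ is bijective.
\item The composite
\[
H^1(W,\End T_W)\longrightarrow H^1(W^\circ,\End T_{W^\circ})
\longrightarrow H^2_{C^+}(W^+,\End T_{W^+})
\]
is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cover $W$ by two affine charts with coordinates $(z,w_1,w_2)$ and $(z',w_1',w_2')=(1/z,zw_1,zw_2)$. The relative tangent sequence of $p:W\to C$ filters $\End T_W$, with subbundle $p^*(\Omega^1_C\otimes N_C)=p^*\OO(-3)^{\oplus2}$ and further graded pieces $\OO^{\oplus5}$ and $p^*\OO(3)^{\oplus2}$. We have
\[
H^1(W,p^*\OO(d))=\bigoplus_{j\ge0}H^1(\PP^1,\OO(d+j))^{\oplus(j+1)}.
\]
It follows that $H^1(W,\End T_W)$ is spanned by the \v Cech cocycles
\[
z^{-1}\partial_{w_j}\otimes dz,\qquad z^{-2}\partial_{w_j}\otimes dz,\qquad
z^{-1}w_i\,\partial_{w_j}\otimes dz\qquad(i,j\in\{1,2\}).
\]
Those of the third kind are the coboundaries $\partial_{w_j'}\otimes dw_i'-\partial_{w_j}\otimes dw_i$. The other four restrict to a basis of $H^1(C,\Omega^1_C\otimes N_C)$.

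(2) The composite is equivariant for $\mathrm{SL}_2\times\mathrm{SL}_2$. By (1), its source is the irreducible representation $\CC^2\otimes\CC^2$. It therefore suffices to find one class with nonzero image.

Let $F\simeq\CC^2$ be the fiber $z=0$, and let $\xi=\partial_{w_1}$ on $F$. The strict transform $F^+\subset W^+$ is the blow-up of $F$ at the origin, with exceptional curve $C^+$. Since $\xi$ does not vanish at the origin, it has a pole along $C^+$. As $T_{F^+}$ is a subbundle of $\mathcal P_{F^+}$, the section $\xi\in H^0(W^\circ,\mathcal P_{F^+})$ does not extend to $W^+$. Hence it has nonzero image in $H^1_{C^+}(\mathcal P_{F^+})$. The connecting map
\[
H^1_{C^+}(\mathcal P_{F^+})\longrightarrow H^2_{C^+}(\End T_{W^+})
\]
is injective, because $H^1_{C^+}((\End T_{W^+})(F^+))=0$ by \eqref{eq:depth}. The resulting nonzero class is, up to sign, the image of $\kappa_F(\xi)$ under the composite in (2).
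\end{proof}

\begin{proposition}\label{prop:flop}
Let $Y$ be a projective threefold whose only singularities are nodes. Let $\pi:X\to Y$ and $X^+\to Y$ be projective small resolutions, with $K_X\simeq\OO_X$, such that $X^+$ is the flop of $X$ along the exceptional curves $C_1,\ldots,C_k$. Suppose that
\[
\rho=(\rho_{C_j})_j:H^1(X,\End T_X)\longrightarrow
\bigoplus_{j=1}^kH^1(C_j,\Omega^1_{C_j}\otimes N_{C_j})
\]
is surjective. Then $H^1(X^+,\End T_{X^+})\simeq\ker\rho$. In particular,
\[
h^1(X^+,\End T_{X^+})=h^1(X,\End T_X)-4k.
\]
\end{proposition}

\begin{proof}
Write $\mathcal E=\End T_X$, $\mathcal E^+=\End T_{X^+}$, $C=\bigcup C_j$ and $y_j=\pi(C_j)$. Put $U=X\setminus C=X^+\setminus C^+$. \'Etale locally at $y_j$, the two resolutions agree with $W$ and $W^+$. By flat base change and Lemma~\ref{lem:node}(1), the stalk $(R^1\pi_*\mathcal E)_{y_j}$ has length four, and $\rho$ is identified with the natural map
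\[
H^1(X,\mathcal E)\longrightarrow\bigoplus_j(R^1\pi_*\mathcal E)_{y_j}.
\]

Let $\mathcal I$ be the ideal of $C$. Since $\mathcal E$ is self-dual and $K_X$ is trivial, Serre duality gives
\[
H^2_C(X,\mathcal E)=\varinjlim_m\Ext^2(\OO_X/\mathcal I^m,\mathcal E)
=\varinjlim_mH^1(X,\mathcal E/\mathcal I^m\mathcal E)^*.
\]
By the theorem on formal functions, the dual of this space is $\bigoplus_j(R^1\pi_*\mathcal E)_{y_j}$, and the transpose of $H^2_C(X,\mathcal E)\to H^2(X,\mathcal E)$ is $\rho$. As $\rho$ is surjective, $H^2_C(X,\mathcal E)\to H^2(X,\mathcal E)$ is injective. Together with $H^1_C(X,\mathcal E)=0$, this shows that restriction is an isomorphism
\[
H^1(X,\mathcal E)\xrightarrow{\ \sim\ }H^1(U,\mathcal E).
\]
The local cohomology sequence on $X^+$ now reads
\[
0\longrightarrow H^1(X^+,\mathcal E^+)\longrightarrow H^1(X,\mathcal E)
\longrightarrow H^2_{C^+}(X^+,\mathcal E^+).
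\]
By excision, the last arrow is $\rho$ followed by the direct sum of the maps of Lemma~\ref{lem:node}(2). Those maps are injective, so its kernel is $\ker\rho$.
\end{proof}

\section{A rigid tangent bundle from fifty-two flops}\label{sec:three}

We describe the deformations of $T_{X_0}$, construct a contraction of $108$ curves, and then select the $52$ curves to be flopped.

\subsection{The threefold and its tangent-bundle deformations}
Put $\theta=\omega-1$, so that $|\theta|^2=3$ and $\ZZ[\omega]/(\theta)=\FF_3$. Let $V=\CC^3$ have coordinates $z_0,z_1,z_2$, and set
\[
\Lambda=\{z\in\ZZ[\omega]^3:z_0\equiv z_1\equiv z_2\pmod\theta\},
\qquad A=V/\Lambda.
\]
The three linear forms
\begin{equation}\label{eq:coords}
z_0,\qquad (z_1-z_0)/\theta,\qquad (z_2-z_0)/\theta
\end{equation}
identify $\Lambda$ with $\ZZ[\omega]^3$ and $A$ with $E^3$. The fixed set of $\mu_3$ on $A$ is $P=\theta^{-1}\Lambda/\Lambda$. Multiplying by $\theta$ and reducing \eqref{eq:coords} modulo $\theta$, we identify $P$ with $\FF_3^3$, with coordinates $(t,x,y)$.

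The threefold $X_0$ is the quotient by $\mu_3$ of the blow-up of $A$ along $P$. Its exceptional divisor $D=\sum_{p\in P}D_p$ consists of $27$ disjoint planes with normal bundle $\OO(-3)$. Translation identifies each $D_p$ with $\PP(V)$. It is well known that $X_0$ is a strict Calabi--Yau threefold with $(h^{1,1},h^{2,1})=(36,0)$ \cite{Bea2,FG}. Simple connectedness holds because $\pi_1(X_0\setminus D)=\Lambda\rtimes\mu_3$ is generated by stabilizers of points of $V$, and these are generated by loops around the $D_p$.

Write $\mathfrak g=H^0(\PP(V),T_{\PP(V)})$, a space of dimension eight. A vector field on $D$ is a family $\xi=(\xi_p)_{p\in P}\in\mathfrak g^P$.

\begin{proposition}\label{prop:208}
The map $\kappa_D:\mathfrak g^P\to H^1(X_0,\End T_{X_0})$ is surjective, and its kernel consists of the constant families. In particular,
\[
h^1(X_0,\End T_{X_0})=27\cdot8-8=208.
\]
\end{proposition}

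\begin{proof}
Put $\mathcal E=\End T_{X_0}$, and let $\mathcal E(*D)$ be the sheaf of sections with arbitrary poles along $D$. We have $X_0\setminus D=(A\setminus P)/\mu_3$, and $P$ has codimension three. By \eqref{eq:depth},
\[
H^q(X_0,\mathcal E(*D))=H^q(X_0\setminus D,\mathcal E)
=\bigl(H^q(A,\OO_A)\otimes\End V\bigr)^{\mu_3}\qquad(q=0,1).
\]
The group acts trivially on $\End V$ and by a nontrivial character on $H^1(A,\OO_A)$. We obtain an exact sequence
\[
\End V\longrightarrow H^0(X_0,\mathcal E(*D)/\mathcal E)
\longrightarrow H^1(X_0,\mathcal E)\longrightarrow0.
\]
For $k\ge1$, the bundle $\mathcal E(kD)|_{D_p}$ has a filtration with graded pieces
\[
T_{\PP^2}(3-3k),\qquad(\End T_{\PP^2})(-3k),\qquad\OO(-3k),\qquad
\Omega^1_{\PP^2}(-3-3k).
\]
The only one with nonzero sections is the subbundle $T_{\PP^2}$ for $k=1$. Thus the middle term of the sequence is $\mathfrak g^P$. By Lemma~\ref{lem:pole}, the first map sends $\Phi$ to the constant family $\frac13\xi_\Phi$.
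\end{proof}

\subsection{A configuration of rational curves}
Consider the following twelve primitive vectors of $\Lambda$, which we call \emph{roots}:
\[
u_0=(\theta,0,0),\quad u_1=(0,\theta,0),\quad u_2=(0,0,\theta),\quad
r_{a,b}=(1,\omega^a,\omega^b)\quad(a,b\in\FF_3).
\]
Their reductions modulo $\theta\Lambda$, in the coordinates $(t,x,y)$, are
\[
\bar u_0=(0,-1,-1),\quad\bar u_1=(0,1,0),\quad\bar u_2=(0,0,1),\quad
\bar r_{a,b}=(1,a,b).
\]
These are pairwise nonproportional. An affine line $\ell\subset P$ is a \emph{root line}, with root $v$, if it is parallel to $\bar v$. There are $12\cdot9=108$ root lines.

For such a line, let $E_\ell\subset A$ be the translate of $\CC v/\ZZ[\omega]v$ by a point of $\ell$. This elliptic curve is $\mu_3$-invariant, and $E_\ell\cap P=\ell$. The quotient of its strict transform is a smooth rational curve $C_\ell\subset X_0$. It meets $D_p$ transversely at the point $[v]$ if $p\in\ell$, and is disjoint from $D_p$ otherwise.

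\begin{lemma}\label{lem:curves}
The $C_\ell$ are pairwise disjoint $(-1,-1)$-curves. For $\xi\in\mathfrak g^P$ and a line $\ell$ with root $v$, one has $\rho_{C_\ell}(\kappa_D\xi)=0$ if and only if
\begin{equation}\label{eq:condition}
\xi_p([v])\in T_{[v]}\PP(V)\quad\text{is independent of }p\in\ell.
\end{equation}
\end{lemma}

\begin{proof}
Distinct parallel lines give disjoint translates of one elliptic curve. Now let $\ell,\ell'$ have distinct roots $v,v'$. The nine forms $(z_i-\omega^cz_j)/\theta$, with $i<j$ and $c\in\FF_3$, map $\Lambda$ to $\ZZ[\omega]$, and their values on roots are zero or units. The common kernel of those that vanish on $v$ is $\CC v$. Hence one of them, say $\lambda$, vanishes on $v$ and sends $v'$ to a unit. The equivariant map $\lambda:A\to E$ sends $E_\ell$ to a fixed point and is an isomorphism on $E_{\ell'}$. So $E_\ell\cap E_{\ell'}\subset P$, and the blow-up separates the two curves.

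Write $C=C_\ell$. An element $\phi$ of $T_{[v]}\PP(V)=\Hom(\CC v,V/\CC v)$ is a constant invariant section of $\Omega^1_{E_\ell}\otimes N_{E_\ell/A}$. It descends to a section of $\Omega^1_C\otimes N_C$ over $C\setminus D$. At each of the three points of $C\cap D$, the fiber of $N_C$ is $T_{[v]}\PP(V)$. Lemma~\ref{lem:pole}, applied to a lift of $\phi$ to $\End V$, shows that the descended section has at most a simple pole there, with residue $\phi/3$. Therefore
\begin{equation}\label{eq:trivial}
T_{[v]}\PP(V)\otimes\OO_C\longrightarrow\Omega^1_C(D)\otimes N_C
\end{equation}
is an isomorphism on every fiber. Since $\Omega^1_C(D)$ has degree one, $N_C\simeq\OO(-1)^{\oplus2}$.

By naturality, $\rho_C(\kappa_D\xi)$ is the image of $(\xi_p([v]))_{p\in\ell}$ under the connecting map of the residue sequence
\[
0\longrightarrow\Omega^1_C\otimes N_C\longrightarrow\Omega^1_C(D)\otimes N_C
\longrightarrow\bigoplus_{p\in\ell}T_{[v]}\PP(V)\longrightarrow0.
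\]
By \eqref{eq:trivial}, the residues of global sections are exactly the constant triples.
\end{proof}

\subsection{A nodal model}
Let $\lambda$ be a nonzero linear form with $\lambda(\Lambda)\subset\ZZ[\omega]$. It induces a morphism $f_\lambda:X_0\to E/\mu_3\simeq\PP^1$. Let $F_\lambda$ be the class of $f_\lambda^*\OO(1)$. If $\ell$ has root $v$, then $\lambda:E_\ell\to E$ has degree $|\lambda(v)|^2$, and so
\begin{equation}\label{eq:degree}
F_\lambda\cdot C_\ell=|\lambda(v)|^2.
\end{equation}

\begin{proposition}\label{prop:nodal}
The class $L=F_{z_0}+F_{z_1}+F_{z_2}-D$ is base-point free, and the irreducible curves of $L$-degree zero are exactly the $C_\ell$. Consequently, there is a birational morphism $X_0\to Y$ onto a projective threefold with $108$ nodes, whose exceptional curves are the $C_\ell$.
\end{proposition}

\begin{proof}
Write $f_i=f_{z_i}$. For $c\in\FF_3$, let $b_c\in\PP^1$ be the image of the fixed point $c/\theta\in E$. Let $S_{i,c}\subset X_0$ be the image of the strict transform of the surface $\{z_i=c/\theta\}\subset A$. This surface contains $p\in P$ exactly when $t(p)=c$. In the chart of Lemma~\ref{lem:pole} one has $z_j^3=\tau w_j^3$, whence
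\begin{equation}\label{eq:fiber}
f_i^*b_c=3S_{i,c}+D^c,\qquad D^c:=\sum_{t(p)=c}D_p.
\end{equation}
For each bijection $\sigma:\{0,1,2\}\to\FF_3$, the effective divisor $L_\sigma=3\sum_iS_{i,\sigma(i)}$ therefore belongs to $|L|$.

For fixed $i$, the three surfaces $S_{i,c}$ are disjoint. For fixed $c$, we have $S_{0,c}\cap S_{1,c}\cap S_{2,c}=\varnothing$. Indeed, if $z_i\equiv c/\theta$ modulo $\ZZ[\omega]$ for all $i$, then $\theta z\in\Lambda$. So the three surfaces in $A$ meet only at points of $P$, where they are transverse, and their strict transforms have no common point. Thus, at any point of $X_0$, each index $i$ excludes at most one value $c$, and no value is excluded by all three indices. Some bijection $\sigma$ avoids the excluded values, and $L_\sigma$ misses the point. Hence $L$ is base-point free.

Every root satisfies $\sum_i|z_i(v)|^2=3$, so $L\cdot C_\ell=0$ by \eqref{eq:degree}. Conversely, let $\Gamma$ be an irreducible curve with $L\cdot\Gamma=0$. Since $L|_{D_p}\simeq\OO(3)$, it is not contained in $D$. Then $D\cdot\Gamma=\sum_iF_{z_i}\cdot\Gamma>0$, so $\Gamma$ meets some $D_p$. Choose an irreducible curve $\Gamma'\subset A$ that lies over $\Gamma$ and passes through $p$. Put $c=t(p)$ and
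\[
I=\{i:\Gamma\subset S_{i,c}\}.
\]
No $S_{i,c'}$ with $c'\ne c$ contains $\Gamma$, because it is disjoint from $D_p$.

If $|I|\ge2$, two of the $z_i$ are constant on $\Gamma'$. Then $\Gamma'=E_\ell$ for a line $\ell$ through $p$ with root $u_0$, $u_1$ or $u_2$.

Suppose that $|I|\le1$. For $j\notin I$ and $c'\in\FF_3$, choose $\sigma$ with $\sigma(j)=c'$ and with $\sigma(i)\ne c$ for $i\in I$. Then $L_\sigma$ does not contain $\Gamma$ and has degree zero on it, so $\Gamma\cap S_{j,c'}=\varnothing$. By \eqref{eq:fiber}, the divisors $f_j^*b_{c'}$ and $D^{c'}$ agree on the normalization of $\Gamma$. Taking $c'=c$ shows that $f_j|_\Gamma$ is nonconstant. Hence $\Gamma$ meets all three $D^{c'}$, which forces $I=\varnothing$. Now $f_0,f_1,f_2$ pull back each of three points of $\PP^1$ to the same nonzero divisor, so they coincide on $\Gamma$. By irreducibility there are $a,b$ such that $z_1=\omega^az_0$ and $z_2=\omega^bz_0$ as maps $\Gamma'\to E$. Thus $\Gamma'=E_\ell$ for the line through $p$ with root $r_{a,b}$.

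The last assertion follows from Lemma~\ref{lem:curves} by taking the Stein factorization of the morphism defined by $|L|$.
\end{proof}

\subsection{The fifty-two curves}
Let $Q=\{(t,x,y)\in P:t\ne0,\ x\ne y\}$. Define $\Sigma$ to be the set of the following root lines:
\begin{enumerate}
\item[(A)] the $36$ lines with root $r_{a,b}$, where $a,b\in\{\pm1\}$;
\item[(B)] the $12$ lines with root $u_1$ or $u_2$ in the planes $t=\pm1$;
\item[(C)] the $4$ lines with root $u_0$ given by $t=\pm1$, $x-y=\pm1$.
\end{enumerate}
The lines in (B) and (C) are exactly the lines with root $u_0$, $u_1$ or $u_2$ that meet $Q$. They meet it in two and three points, respectively.

\begin{lemma}\label{lem:sign}
There is a divisor $M$ on $X_0$ such that $M\cdot C_\ell<0$ for $\ell\in\Sigma$, and $M\cdot C_\ell>0$ for all other root lines.
\end{lemma}

\begin{proof}
Take
\[
M=4\bigl(2F_{z_0}+F_{z_1}+F_{z_2}-F_{z_1-z_0}-F_{z_2-z_0}\bigr)
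+D-2\sum_{p\in Q}D_p.
\]
By \eqref{eq:degree}, a line $\ell$ with root $v$ satisfies
\[
M\cdot C_\ell=4h(v)+3-2|\ell\cap Q|,\qquad
h(z)=2\operatorname{Re}\bigl(\bar z_0(z_1+z_2)\bigr).
\]
The term $3-2|\ell\cap Q|$ lies between $-3$ and $3$. We have $h(r_{a,b})=-2$ if $ab\ne0$, and $h(r_{a,b})\ge1$ otherwise. This gives the required signs for the roots $r_{a,b}$. Finally, $h(u_i)=0$. For these roots the degree is $-1$ in case (B), $-3$ in case (C), and $3$ if $\ell\cap Q=\varnothing$.
\end{proof}

\begin{proposition}\label{prop:comb}
If $\xi\in\mathfrak g^P$ satisfies \eqref{eq:condition} for every $\ell\in\Sigma$, then $\xi$ is constant. Consequently,
\[
\rho_\Sigma:H^1(X_0,\End T_{X_0})\longrightarrow
\bigoplus_{\ell\in\Sigma}H^1(C_\ell,\Omega^1_{C_\ell}\otimes N_{C_\ell})
\]
is an isomorphism.
\end{proposition}

\begin{proof}
Consider four planes in $V$ and four linear forms on $P$:
\[
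\begin{aligned}
V_1&=\{z_1=\omega z_0\},&\varphi_1&=x-t,&\qquad
V_2&=\{z_1=\omega^{-1}z_0\},&\varphi_2&=x+t,\\
V_3&=\{z_2=\omega z_0\},&\varphi_3&=y-t,&
V_4&=\{z_2=\omega^{-1}z_0\},&\varphi_4&=y+t.
\end{aligned}
\]
No three of the lines $\PP(V_i)$ are concurrent, and none contains $[u_0]$. Let
\[
\nu_i:\mathfrak g=\End V/\CC\cdot\mathrm{id}\longrightarrow\Hom(V_i,V/V_i)
\]
be the normal component along $\PP(V_i)$, and put $\mathfrak t_i=\bigcap_{j\ne i}\ker\nu_j$.

Choose coordinates in which the three planes $V_j$, $j\ne i$, are the coordinate planes and $V_i$ is the kernel of the sum of the coordinates. Then $\mathfrak t_i$ consists of the diagonal matrices modulo scalars. It follows that $\nu_i$ restricts to an isomorphism on $\mathfrak t_i$, and hence that $\mathfrak g=\bigoplus_{i=1}^4\mathfrak t_i$. Since all coordinates of $u_0$ are then nonzero, evaluation
\begin{equation}\label{eq:eval}
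\mathfrak t_i\longrightarrow T_{[u_0]}\PP(V)
\end{equation}
is also an isomorphism.

\medskip\noindent\emph{Step 1: $\nu_i(\xi_p)$ depends only on $\varphi_i(p)$.}
Take $i=1$ or $2$, and accordingly $a=1$ or $-1$. The plane $V_i$ has basis $r_{a,1},r_{a,-1}$, and
\[
r_{a,1}-r_{a,-1}=-\omega u_2.
\]
Fix a level set of $\varphi_i$, with coordinates $(t,y)$. It is parallel to $\bar r_{a,1}$, $\bar r_{a,-1}$ and $\bar u_2$. The conditions for the lines (A) give functions $\alpha,\beta:\FF_3\to V/V_i$ with
\[
\nu_i(\xi_p)(r_{a,1})=\alpha(y-t),\qquad
\nu_i(\xi_p)(r_{a,-1})=\beta(y+t)
\]
on this level set. The conditions for the lines (B) imply that $\alpha(y-t)-\beta(y+t)$ is independent of $y$ for $t=1$ and for $t=-1$. So the functions $\alpha(y)-\beta(y+2)$ and $\alpha(y)-\beta(y+1)$ are both constant. Their difference $\beta(y+1)-\beta(y+2)$ is constant and has sum zero over $\FF_3$, hence vanishes. Thus $\beta$ and $\alpha$ are constant. The cases $i=3,4$ follow by exchanging $z_1$ and $z_2$.

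\medskip\noindent\emph{Step 2: the four remaining lines.}
By Step 1, we can write
\[
\xi_p=\sum_{i=1}^4\eta_i(\varphi_i(p)),\qquad\eta_i:\FF_3\to\mathfrak t_i.
\]
Expand $\eta_i(c)=\sum_{k\in\FF_3}\omega^{kc}\eta_{i,k}$, and let $e_{i,k}$ be the value of $\eta_{i,k}$ at $[u_0]$. The lines (C) are $\{(t,y+d,y):y\in\FF_3\}$ with $t,d\in\{\pm1\}$. Along each of them, the coefficient of $\omega^{ky}$ in $\xi_p([u_0])$ vanishes for $k=\pm1$:
\[
\omega^{kd}\bigl(\omega^{-kt}e_{1,k}+\omega^{kt}e_{2,k}\bigr)
+\bigl(\omega^{-kt}e_{3,k}+\omega^{kt}e_{4,k}\bigr)=0.
\]
Using both values of $d$, we see that each bracket is zero. Using both values of $t$, we then get $e_{i,k}=0$ for all $i$. By \eqref{eq:eval}, $\eta_{i,k}=0$ for $k=\pm1$. Hence $\xi$ is constant.

\medskip
Proposition~\ref{prop:208} and Lemma~\ref{lem:curves} now show that $\rho_\Sigma$ is injective. Its source and its target both have dimension $208=4\cdot52$.
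\end{proof}

\subsection{Projectivity and the numerical invariants}
\begin{proof}[Proof of Theorem~\ref{thm:three}]
The intersection numbers with the $D_p$ show that the classes of the $C_\ell$ are pairwise nonproportional. We can therefore choose an ample $\mathbb Q$-divisor $H$ such that the $52$ positive numbers $-(M\cdot C_\ell)/(H\cdot C_\ell)$, $\ell\in\Sigma$, are distinct. For $0\le k\le52$ there is then a rational $s\ge0$ such that $M_k=M+sH$ is negative on exactly $k$ of the $C_\ell$, all with $\ell\in\Sigma$, and positive on the others. For $k=52$ one may take $s=0$.

Let $X_k\to Y$ be the analytic small resolution obtained by flopping these $k$ curves. A flop reverses the sign of the degree of a divisor on the flopped curve. Hence the strict transform of $M_k$ is positive on all $108$ exceptional curves of $X_k\to Y$, and so is relatively ample. Since $Y$ is projective, $X_k$ is projective.

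The threefolds $X_k$ and $X_0$ are isomorphic outside codimension two. Thus $X_k$ is simply connected, has trivial canonical bundle, and has $b_2=36$. Hodge theory and Serre duality give $H^1(X_k,\OO)=H^2(X_k,\OO)=0$. Flopping preserves the Euler number, so $(h^{1,1},h^{2,1})=(36,0)$.

By Proposition~\ref{prop:comb}, the restriction map is surjective for every subset of $\Sigma$. Proposition~\ref{prop:flop} therefore gives $h^1(X_k,\End T_{X_k})=208-4k$.
\end{proof}

\section{Rigid tangent bundles in higher dimensions}\label{sec:higher}

On a free quotient $Y/G$, every invariant deformation of $T_Y$ descends, as in \cite{Wan}. On a resolved quotient, the fixed loci impose further conditions. We use these conditions to eliminate all invariant classes. Bottini \cite{Bot} compares the two cohomology groups in the other direction, to construct classes on a generalized Kummer fourfold.

\subsection{A criterion for resolved quotients}
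Let a finite group $G$ act faithfully on a smooth connected projective variety $Y$. Let $\mathcal R\subset G$ be a conjugation-invariant set of involutions. Assume that the fixed locus $Z_s$ of each $s\in\mathcal R$ is nonempty and of pure codimension two. Its normal bundle $N_s$ is the $(-1)$-eigenbundle of $T_Y|_{Z_s}$. Taking the trace-free part of the corresponding diagonal block gives a surjection
\begin{equation}\label{eq:block}
\End T_Y\longrightarrow\End_0N_s.
\end{equation}

Let $Y^\circ$ be the open set of points whose stabilizer is trivial or equal to $\{1,s\}$ for some $s\in\mathcal R$. Let $X^\circ$ be the quotient by $G$ of the blow-up of $Y^\circ$ along the disjoint subvarieties $Z_s^\circ=Z_s\cap Y^\circ$. It is smooth. We assume:
\begin{enumerate}
\item[($*$)] $Y\setminus Y^\circ$ has codimension at least four, and $X^\circ$ is open in a smooth projective variety $X$, with complement of codimension at least two.
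\end{enumerate}

\begin{proposition}\label{prop:criterion}
In addition to $(*)$, suppose that
\begin{enumerate}
\item for every $s\in\mathcal R$, the bundles $\End_0N_s$, $\Sym^2N_s$, $T_{Z_s}$ and $\Omega^1_{Z_s}\otimes\det N_s$ have no nonzero global sections;
\item the map $H^1(Y,\End T_Y)^G\to\bigoplus_sH^1(Z_s,\End_0N_s)$ is injective.
\end{enumerate}
Then $H^1(X,\End T_X)=0$.
\end{proposition}

\begin{proof}
Write $\mathcal E=\End T_{X^\circ}$ and $\bar X=Y^\circ/G$, with maps $q:Y^\circ\to\bar X$ and $\pi:X^\circ\to\bar X$. By \eqref{eq:depth}, $H^1(X,\End T_X)$ injects into $H^1(X^\circ,\mathcal E)$. By the Leray spectral sequence, it suffices to prove
\[
H^1(\bar X,\pi_*\mathcal E)=0,\qquad H^0(\bar X,R^1\pi_*\mathcal E)=0.
\]
Near a point of $Z_s^\circ$, choose \'etale coordinates $(b_1,\ldots,b_{n-2},w_1,w_2)$ such that $s$ fixes the $b_i$ and changes the signs of the $w_j$. Then $X^\circ$ has charts $(b,z,\tau)=(b,w_2/w_1,w_1^2)$ and $(b,z',\tau')=(b,1/z,z^2\tau)$.

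\medskip\noindent\emph{The direct image.}
A section of $\pi_*\mathcal E$ gives an invariant section of $\End T_{Y^\circ}$ off the fixed loci, and this extends across them by \eqref{eq:depth}. Over the invariant functions, the invariant endomorphisms are generated by
\[
\partial_{b_i}\otimes db_j,\qquad w_k\partial_{w_l}\otimes db_j,\qquad
\partial_{b_i}\otimes w_k\,dw_l,\qquad\partial_{w_k}\otimes dw_l.
\]
The first three kinds are regular on $X^\circ$. By Lemma~\ref{lem:pole}, a combination $\sum c_{kl}\partial_{w_k}\otimes dw_l$ is regular on $X^\circ$ exactly when the matrix $(c_{kl})$ is scalar along $Z_s^\circ$. Thus \eqref{eq:block} gives an exact sequence
\[
0\longrightarrow\pi_*\mathcal E\longrightarrow(q_*\End T_{Y^\circ})^G
\longrightarrow\Bigl(q_*\bigoplus_s\End_0N_s|_{Z_s^\circ}\Bigr)^G\longrightarrow0.
\]
By $(*)$ and \eqref{eq:depth}, restriction from $Y$ to $Y^\circ$ is bijective on $H^1$. Restriction from $Z_s$ to $Z_s^\circ$ is bijective on $H^0$ and injective on $H^1$. Hypotheses (1) and (2) now give $H^1(\bar X,\pi_*\mathcal E)=0$.

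\medskip\noindent\emph{The first higher direct image.}
Locally, $X^\circ$ is the product of a smooth base with the total space of $\OO_{\PP^1}(-2)$. Its tangent bundle is filtered with graded pieces pulled back from $\OO(-2)$, $\OO^{\oplus(n-2)}$ and $\OO(2)$. As in Lemma~\ref{lem:node}(1), it follows that $R^1\pi_*\mathcal E$ is generated over the functions of $b$ by the cocycles
\[
z^{-j}\partial_\tau\otimes dz\ \ (j=1,2,3),\qquad
z^{-1}\partial_\tau\otimes db_i,\qquad z^{-1}\partial_{b_i}\otimes dz,
\]
together with $z^{-1}\tau\partial_\tau\otimes dz$. The last one is the coboundary $\frac12(\partial_{\tau'}\otimes d\tau'-\partial_\tau\otimes d\tau)$. The others restrict to a basis of $R^1\pi_*(\mathcal E|_D)$, where $D$ is the exceptional divisor. Hence
\[
R^1\pi_*\mathcal E\simeq R^1\pi_*(\mathcal E|_D).
\]

This is a vector bundle on the singular locus of $\bar X$, and the $Z_s^\circ$ form an \'etale cover of that locus. After pullback to $Z=Z_s^\circ$, we have $D=\PP(N_s)$ and $N_D=\OO_{\PP(N_s)}(-2)$. The filtration $T_{D/Z}\subset T_D\subset T_{X^\circ}|_D$ splits locally over $Z$. The graded pieces of $\mathcal E|_D$ that have negative degree on the fibers are
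\[
\Omega^1_{D/Z}\otimes N_D,\qquad\pi^*\Omega^1_Z\otimes N_D,\qquad
\Omega^1_{D/Z}\otimes\pi^*T_Z.
\]
Since $\Omega^1_{D/Z}=\OO(-2)\otimes\pi^*\det N_s^*$, relative duality identifies their first direct images with
\[
\Sym^2N_s,\qquad\Omega^1_Z\otimes\det N_s,\qquad T_Z.
\]
These are the graded pieces of a filtration of the pullback of $R^1\pi_*(\mathcal E|_D)$. By (1) and \eqref{eq:depth}, they have no nonzero sections on $Z_s^\circ$.
\end{proof}

\begin{lemma}\label{lem:strict}
In addition to $(*)$, suppose that $Y$ is simply connected, that $K_Y\simeq\OO_Y$, that $\mathcal R$ generates $G$, and that $H^0(Y,\Omega_Y^p)^G=0$ for $0<p<\dim Y$. Then $X$ is a strict Calabi--Yau manifold.
\end{lemma}

\begin{proof}
The blow-up of $Y^\circ$ is simply connected, and $G$ is generated by elements having fixed points on it. Its quotient $X^\circ$ is therefore simply connected by Armstrong's theorem \cite{Arm}, and so is $X$. Each $s\in\mathcal R$ has determinant one at a fixed point, so $G$ preserves the volume form of $Y$. Since $2\,dw_1\wedge dw_2=d\tau\wedge dz$, this form trivializes $K_{X^\circ}$, and hence $K_X$. Finally, pullback to the free locus and \eqref{eq:depth} embed $H^0(X,\Omega_X^p)$ in $H^0(Y,\Omega_Y^p)^G$. Hodge symmetry completes the proof.
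\end{proof}

We will use two facts about a smooth projective surface $S$. First, the triple
\[
(Y,G,X)=(S^m,\mathfrak S_m,S^{[m]})
\]
satisfies $(*)$, where $S^{[m]}$ is the Hilbert scheme of $m\ge2$ points and $\mathcal R$ is the set of transpositions. Here $X^\circ$ parametrizes the subschemes supported at $m-1$ or more points; see \cite[\S6]{Bea1}. Second, if $H^0(S,T_S)=H^0(S,\Omega_S^1)=0$, then the K\"unneth formula gives an isomorphism
\begin{equation}\label{eq:kunneth}
H^1(S,\End_0T_S)\xrightarrow{\ \sim\ }H^1(S^m,\End T_{S^m})^{\mathfrak S_m},
\qquad\beta\longmapsto\sum_i\pr_i^*\beta.
\end{equation}
The diagonal $\{x_1=x_2\}\simeq S^{m-1}$ has normal bundle $\pr_1^*T_S$, and \eqref{eq:block} sends $\sum_i\pr_i^*\beta$ to $\pr_1^*\beta$.

\subsection{Even dimensions}
Let $K$ be a projective K3 surface with a fixed-point-free involution $\iota$, and let $S=K/\iota$ be the Enriques surface. The manifolds in the next statement are the Calabi--Yau manifolds of Oguiso and Schr\"oer \cite[\S3]{OS}.

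\begin{proposition}\label{prop:even}
For $m\ge2$, the universal cover $X$ of $S^{[m]}$ is a strict Calabi--Yau $2m$-fold with rigid tangent bundle.
\end{proposition}

\begin{proof}
Take $Y=K^m$. Let $G\subset\langle\iota\rangle^m\rtimes\mathfrak S_m$ be the subgroup of index two in which $\iota$ occurs an even number of times. It is generated by the set $\mathcal R$ of involutions
\[
(x_i,x_j)\mapsto(x_j,x_i),\qquad(x_i,x_j)\mapsto(\iota x_j,\iota x_i).
\]
Elements outside $G$ have no fixed points, so $Y/G$ is an \'etale double cover of $S^m/\mathfrak S_m$. Let $X$ be its pullback to $S^{[m]}$. Condition $(*)$ is inherited from $(S^m,\mathfrak S_m,S^{[m]})$.

The holomorphic forms on $Y$ are spanned by products of the two-forms of the factors, and $\iota$ changes the sign of the two-form of $K$. So $G$-invariant forms occur only in degrees $0$ and $2m$. By Lemma~\ref{lem:strict}, $X$ is a strict Calabi--Yau manifold. In particular, it is the universal cover of $S^{[m]}$.

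Each $Z_s$ is isomorphic to $K^{m-1}$, with $N_s\simeq\pr_1^*T_K$. Hence $\det N_s$ is trivial, $\Omega^1_{Z_s}\simeq T_{Z_s}$, and $\Sym^2N_s\simeq\End_0N_s$. Since $T_K$ is simple and has no nonzero sections, hypothesis (1) of Proposition~\ref{prop:criterion} holds. Hypothesis (2) follows from \eqref{eq:kunneth} for $K$, because $\mathfrak S_m\subset G$ and $\pr_1^*$ is injective on cohomology.
\end{proof}

\begin{remark}
The last paragraph applies equally to $(K^m,\mathfrak S_m,K^{[m]})$ for any projective K3 surface $K$. Thus $K^{[m]}$ has rigid tangent bundle for all $m\ge2$. The case $m=2$ is due to Gavran \cite{Gav}, and the general case is stated as an expectation in \cite[\S1]{Bot}.
\end{remark}

\subsection{Odd dimensions}
Now let $S\subset\PP^3$ be a smooth cubic surface. Recall that $K_S=\OO_S(-1)$, so that $\Omega^1_S(1)\simeq T_S$, and that $H^0(S,T_S)=0$. Also $H^1(S,\OO_S(j))=0$ for all $j$. In particular, for $j<0$ the bundle $\OO_S(j)$ has cohomology only in degree two. Part (1) of the next lemma is a special case of the vanishing results of \cite{BdO}; we include the short proof.

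\begin{lemma}\label{lem:cubic}
On $S$ the following hold.
\begin{enumerate}
\item The bundles $\Sym^2T_S$ and $\End_0T_S$ have no nonzero sections.
\item The classes $\gamma\in H^1(S,\Omega^1_S)$ such that $l\gamma=0$ in $H^1(S,\Omega^1_S(1))$ for every linear form $l$ form a space of dimension at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\mathcal B=\Omega^1_{\PP^3}(1)|_S$. The Euler sequence gives $H^0(\mathcal B)=0$ and $H^1(\mathcal B(-2))=0$. It also embeds $\Sym^2\mathcal B\subset\mathcal B\otimes\mathcal B$ in $\mathcal B^{\oplus4}$, so $H^0(\Sym^2\mathcal B)=0$. The conormal sequence $0\to\OO_S(-2)\to\mathcal B\to T_S\to0$ yields
\[
0\longrightarrow\mathcal B(-2)\longrightarrow\Sym^2\mathcal B
\longrightarrow\Sym^2T_S\longrightarrow0.
\]
Hence $H^0(\Sym^2T_S)=0$. Finally, $\End_0T_S\simeq(\Sym^2T_S)(-1)$.

(2) By Serre duality, the space in question is dual to the cokernel of
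\[
H^0(\OO_S(1))\otimes H^1(T_S(-2))\longrightarrow H^1(T_S(-1)).
\]
The normal sequence gives maps $\delta_j:H^0(\OO_S(3+j))\to H^1(T_S(j))$ that commute with multiplication. Products of linear forms span $H^0(\OO_S(2))$, so the image of the displayed map contains that of $\delta_{-1}$. The cokernel of $\delta_{-1}$ embeds in $H^1(T_{\PP^3}(-1)|_S)\simeq H^2(\OO_S(-1))\simeq\CC$.
\end{proof}

Fix $m\ge3$, and put $P=S^m$, $G=\mathfrak S_m$ and $\mathcal L=\OO_P(1,\ldots,1)=K_P^{-1}$. The invariant sections $l^{\otimes m}$ generate $\mathcal L$. Hence $H^0(P,\mathcal L)^G$ defines base-point-free linear systems on $P$, on $P/G$ and on $S^{[m]}$. Let $f$ be a general invariant section, and let
\[
Y\subset P,\qquad X\subset S^{[m]}
\]
be the corresponding divisors.

\begin{proposition}\label{prop:odd}
The variety $X$ is a strict Calabi--Yau $(2m-1)$-fold with rigid tangent bundle.
\end{proposition}

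\begin{proof}
By Bertini's theorem, $X$ and $Y$ are smooth, and $Y$ is transverse to all diagonals. Moreover, $X$ contains no component of the locus of subschemes supported at fewer than $m-1$ points. Thus $(Y,G,X)$ inherits $(*)$ from $(P,G,S^{[m]})$. By adjunction and the Lefschetz theorem, the ample anticanonical divisor $Y\subset P$ is a strict Calabi--Yau manifold. Lemma~\ref{lem:strict} shows that $X$ is one too. We check the two hypotheses of Proposition~\ref{prop:criterion}.

\medskip\noindent\emph{Hypothesis (1).}
The fixed locus $Z$ of the transposition $(12)$ is a smooth divisor of class $\OO(2,1,\ldots,1)$ in $P'=S^{m-1}$. Its normal bundle in $Y$ is $N=\pr_1^*T_S|_Z$. Let $\mathcal F$ be a vector bundle on $S$. Since $P'$ has at least two factors, the K\"unneth formula shows that $(\pr_i^*\mathcal F)(-Z)$ has no cohomology in degrees zero and one. Therefore
\begin{equation}\label{eq:Z}
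H^0(S,\mathcal F)\simeq H^0(Z,\pr_i^*\mathcal F),\qquad
H^1(S,\mathcal F)\hookrightarrow H^1(Z,\pr_i^*\mathcal F).
\end{equation}
With Lemma~\ref{lem:cubic}(1), this proves the required vanishing for $\End_0N$, for $\Sym^2N$, and for $T_Z\subset T_{P'}|_Z$.

Next, $\det N=\OO_Z(1,0,\ldots,0)$. The K\"unneth formula gives
\[
H^0(P',\Omega^1_{P'}(1,0,\ldots,0))=0,\qquad
H^1(P',\Omega^1_{P'}(-1,\ldots,-1))=0,
\]
so $\Omega^1_{P'}|_Z\otimes\det N$ has no nonzero sections. This bundle surjects onto $\Omega^1_Z\otimes\det N$ with kernel $\OO_Z(-1,\ldots,-1)$, whose $H^1$ is zero by Kodaira vanishing. Hence $H^0(Z,\Omega^1_Z\otimes\det N)=0$.

\medskip\noindent\emph{Hypothesis (2).}
We first show that
\begin{equation}\label{eq:nopoly}
H^0(Y,\Omega^1_Y\otimes\mathcal L)^G=0.
\end{equation}
As $H^0(S,\Omega^1_S(1))=0$, we have $H^0(P,\Omega^1_P\otimes\mathcal L)=0$. Hence $H^0(Y,\Omega^1_P\otimes\mathcal L|_Y)^G$ is the kernel of
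\[
f:H^1(P,\Omega^1_P)^G\longrightarrow H^1(P,\Omega^1_P\otimes\mathcal L).
\]
An invariant class has the form $\sum_i\pr_i^*\gamma$ with $\gamma\in H^1(S,\Omega^1_S)$. Write $f=\sum_{j=1}^4l_j\otimes f_j$, where the $l_j$ are a basis of linear forms on the first factor. The $f_j$ are linearly independent for general $f$, since they are so for $\sum_jl_j^{\otimes m}$. The component of $f\cdot\sum_i\pr_i^*\gamma$ in $H^1(P,\pr_1^*\Omega_S^1\otimes\mathcal L)$ is $\sum_j(l_j\gamma)\otimes f_j$. By Lemma~\ref{lem:cubic}(2), the kernel has dimension at most one. Now \eqref{eq:nopoly} follows from $H^1(Y,\OO_Y)=0$ and the equivariant sequence
\[
0\longrightarrow\OO_Y\xrightarrow{\ df\ }\Omega^1_P\otimes\mathcal L|_Y
\longrightarrow\Omega^1_Y\otimes\mathcal L\longrightarrow0.
\]

Put $\mathcal H=\sHom(T_Y,T_P|_Y)$. There are equivariant exact sequences
\begin{gather*}
0\longrightarrow\End T_Y\longrightarrow\mathcal H
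\longrightarrow\Omega^1_Y\otimes\mathcal L\longrightarrow0,\\
0\longrightarrow T_P\otimes\mathcal L^{-1}|_Y\longrightarrow\End T_P|_Y
\longrightarrow\mathcal H\longrightarrow0.
\end{gather*}
By the first sequence and \eqref{eq:nopoly}, $H^1(Y,\End T_Y)^G$ injects into $H^1(Y,\mathcal H)^G$.

For $k\ge1$, the bundles $T_P\otimes\mathcal L^{-k}$ and $\End T_P\otimes\mathcal L^{-k}$ have no cohomology in degrees at most three. Indeed, they are sums of exterior tensor products. As $m\ge3$, each summand has either two factors $\OO_S(-k)$, or one such factor together with the factors $T_S(-k)$ and $\Omega^1_S(-k)$, which have no sections. It follows that $H^2(Y,T_P\otimes\mathcal L^{-1}|_Y)=0$ and that $H^1(P,\End T_P)\to H^1(Y,\End T_P|_Y)$ is surjective. By the second sequence,
\[
H^1(P,\End T_P)^G\longrightarrow H^1(Y,\mathcal H)^G
\]
is surjective.

Let $\alpha\in H^1(Y,\End T_Y)^G$. By \eqref{eq:kunneth}, its image in $H^1(Y,\mathcal H)$ equals that of $\sum_i\pr_i^*\beta$ for some $\beta\in H^1(S,\End_0T_S)$. The bundle $N$ is the $(-1)$-eigenbundle of both $T_Y|_Z$ and $T_P|_Z$, so \eqref{eq:block} factors through $\mathcal H$. Thus $\alpha$ maps to $\pr_1^*\beta\in H^1(Z,\End_0N)$. If this class is zero, then $\beta=0$ by \eqref{eq:Z}, and hence $\alpha=0$.
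\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Theorem~\ref{thm:three} covers $n=3$. Proposition~\ref{prop:even} covers even $n\ge4$, and Proposition~\ref{prop:odd} covers odd $n\ge5$. A strict Calabi--Yau surface is a K3 surface. There $\chi(\End T)=-88$, so $H^1(\End T)\ne0$.
\end{proof}

\section{Obstructed stable tangent bundles}\label{sec:obs}

We place the exceptional divisors of the resolution of $\CC^3/\frac17(1,2,4)$ in a projective toric threefold. We then pass to an anticanonical hypersurface in its product with a projective space.

\subsection{A toric threefold}
For the toric constructions, see \cite[\S\S8.3 and~11.1]{CLS}. Consider the simplex
\[
\Delta=\{a\in\mathbb R^3:a_1,a_2,a_3\ge-1,\ a_1+a_2+a_3\le1\},
\]
which is reflexive for the lattice $\ZZ^3$. The fan over its faces defines the quartic
\[
\bar R=\{y_0^4=y_1y_2y_3y_4\}\subset\PP^4,\qquad K_{\bar R}=\OO(-1).
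\]
Let $p_1,p_2,p_3$ be the standard basis of $\ZZ^3$, and put $n_i=2p_{i+1}-p_i$, with indices modulo three. These six points lie on the facet $a_1+a_2+a_3=1$, and the $p_i$ are the interior lattice points of the triangle $n_1n_2n_3$.

For small rational $\epsilon>0$, the fan over the faces of the convex hull of $\Delta$ and the points $(1+\epsilon)n_i$ is a projective refinement of the fan of $\bar R$. It contains the cone $\langle n_1,n_2,n_3\rangle$. Star subdivision at $p_1,p_2,p_3$, in this order, divides that cone into the seven smooth cones
\[
\langle p_1,p_2,p_3\rangle,\qquad\langle p_i,p_{i+1},n_{i+2}\rangle,\qquad
\langle p_i,n_{i+1},n_{i+2}\rangle\qquad(i=1,2,3).
\]
Now perform star subdivisions at all lattice points of $\partial\Delta$. These leave the seven cones unchanged. Each maximal cone of the resulting fan lies over a lattice triangle in a facet of $\Delta$ with no lattice points besides its vertices, and is therefore smooth. We obtain a crepant resolution $r:R\to\bar R$ with $R$ projective.

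Let $D_i\subset R$ be the divisor of the ray $p_i$. The three $D_i$ meet transversely at one point, and $r$ contracts them to a single point $o$. Modulo $p_1$, the rays $p_2,p_3,n_2,n_3$ adjacent to $p_1$ become
\[
(1,0),\qquad(0,1),\qquad(-1,2),\qquad(0,-1).
\]
By cyclic symmetry, each $D_i$ is the Hirzebruch surface $\PP(\OO\oplus\OO(2))$. On it, $D_i\cap D_{i+1}$ is a fiber and $D_i\cap D_{i-1}$ is the negative section.

\subsection{The Calabi--Yau hypersurface}
Fix $n\ge3$. Let $X\subset R\times\PP^{n-2}$ be a general member of the base-point-free anticanonical system $|r^*\OO(1)\boxtimes\OO(n-1)|$.

\begin{lemma}
The variety $X$ is a strict Calabi--Yau $n$-fold.
\end{lemma}

\begin{proof}
It is smooth by Bertini's theorem, and $K_X\simeq\OO_X$ by adjunction. The structure sheaf of the ambient toric variety has no higher cohomology. Serre duality and the ideal sequence of $X$ then give $H^0(X,\OO_X)=\CC$ and $H^q(X,\OO_X)=0$ for $0<q<n$. For the same reason, a general fiber of $X\to\PP^{n-2}$ is a K3 surface.

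Let $\Gamma\subset R$ be the strict transform of a general line in the plane $\{y_0=y_1=0\}\subset\bar R$. On $\Gamma\times\PP^{n-2}$ the equation of $X$ is $s_0g_0+s_1g_1$, where $[s_0:s_1]$ are coordinates on $\Gamma\simeq\PP^1$ and $g_0,g_1$ are general forms of degree $n-1$. Over the complement of $\{g_0=g_1=0\}$, each fiber meets $\Gamma$ in one reduced point, and is therefore smooth at that point.

We apply Nori's lemma \cite[Lemma~1.5]{Nori}. For a dominant morphism $X\to B$ of smooth connected varieties with connected general fiber $F$, it states that $\pi_1(F)\to\pi_1(X)\to\pi_1(B)$ is exact, provided that all fibers outside a subset of codimension two have a smooth point. Here $F$ and $B=\PP^{n-2}$ are simply connected, and hence so is $X$.
\end{proof}

\subsection{A nonzero Yoneda product}
\begin{proof}[Proof of Theorem~\ref{thm:obs}]
The equation of $X$, evaluated at $o\in\bar R$, defines a nonempty smooth hypersurface $Z\subset\PP^{n-2}$. The projection $X\to R$ is therefore smooth over $D_1\cup D_2\cup D_3$. The preimages $\mathcal D_i=D_i\times Z$ are smooth divisors in $X$, and they meet transversely. Fix a point $x\in\mathcal D_1\cap\mathcal D_2\cap\mathcal D_3$, lying over $z\in Z$, and local equations $t_i$ of $\mathcal D_i$ at $x$.

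The group $\mathrm{SL}_2$ acts on $D_i$, preserving the negative section and permuting the fibers transitively. So $D_i$ carries a vector field $\xi_i$ that is tangent to $D_i\cap D_{i-1}$ and transverse to $D_i\cap D_{i+1}$. We regard it as a vector field on $\mathcal D_i$. At $x$ it satisfies
\begin{equation}\label{eq:cyclic}
dt_j(\xi_i)\ne0\quad\Longleftrightarrow\quad j\equiv i+1\pmod3.
\end{equation}

For $i=1,2$, put $\alpha_i=\kappa_{\mathcal D_i}(\xi_i)$. By construction, $\alpha_i$ comes from a class in $H^1_{\mathcal D_i}(X,\End T_X)$ that is represented near $x$ by the fraction $\Phi_i/t_i$, where $\Phi_i=\tilde\xi_i\otimes dt_i$. Consequently,
\[
\beta=\alpha_1\cup\alpha_2+\alpha_2\cup\alpha_1\in H^2(X,\End T_X)
\]
comes from a class supported on $\mathcal D_1\cap\mathcal D_2$. The scalar classes $1/t_1$ and $1/t_2$ have degree one and anticommute. So this supported class is represented near $x$, up to sign, by
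\[
\frac{\Phi_2\Phi_1-\Phi_1\Phi_2}{t_1t_2}.
\]

Let $S=D_3\times\{z\}$. Since $K_R$ is trivial on $D_3$, adjunction gives $N_{\mathcal D_3}|_S\simeq K_S$. Define a homomorphism of sheaves on $X$ by
\[
\psi:\End T_X\longrightarrow N_{\mathcal D_3}|_S\simeq K_S,\qquad
\Phi\longmapsto\Phi(\xi_3)|_S\bmod T_{\mathcal D_3}.
\]
We have $S\cap\mathcal D_1\cap\mathcal D_2=\{x\}$, and $t_1,t_2$ are coordinates on $S$ at $x$. Thus $\psi(\beta)\in H^2(S,K_S)$ comes from the class in $H^2_{\{x\}}(S,K_S)$ represented by
\[
\frac{g\,dt_1\wedge dt_2}{t_1t_2},\qquad
g=(\text{unit})\cdot dt_3\bigl((\Phi_2\Phi_1-\Phi_1\Phi_2)\xi_3\bigr).
\]
The trace isomorphism $H^2(S,K_S)\simeq\CC$ sends such a class to its residue $g(x)$, up to a nonzero normalizing constant. By \eqref{eq:cyclic}, at $x$ we have $\Phi_2\xi_3=0$ and
\[
dt_3(\Phi_2\Phi_1\xi_3)=dt_3(\xi_2)\,dt_2(\xi_1)\,dt_1(\xi_3)\ne0.
\]
Hence $g(x)\ne0$, and so $\beta\ne0$. Since $\beta=(\alpha_1+\alpha_2)^2-\alpha_1^2-\alpha_2^2$, at least one of $\alpha_1$, $\alpha_2$ and $\alpha_1+\alpha_2$ has nonzero Yoneda square.
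\end{proof}

\begin{remark}
The argument shows that $\Def_X(T_X)$ is singular, but does not determine its equations, as \cite{Wan} does for the Igusa quotient. Also, the threefold of Theorem~\ref{thm:three} has Picard number $36$. We do not know whether a simply connected Calabi--Yau threefold of Picard number one can have a rigid tangent bundle.
\end{remark}

\begin{thebibliography}{Bea83b}

\bibitem[Arm68]{Arm}
M.~A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem[Asp11]{Asp}
P.~S. Aspinwall, \emph{A McKay-like correspondence for $(0,2)$-deformations}, arXiv:1110.2524.

\bibitem[AG14]{AG}
P.~S. Aspinwall and B.~Gaines, \emph{Rational curves and $(0,2)$-deformations}, arXiv:1404.7802.

\bibitem[AP11]{AP}
P.~S. Aspinwall and M.~R. Plesser, \emph{Elusive worldsheet instantons in heterotic string compactifications}, arXiv:1106.2998.

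\bibitem[Bea83a]{Bea1}
A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem[Bea83b]{Bea2}
A.~Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, Classification of algebraic and analytic manifolds, Progr. Math. 39, Birkh\"auser, 1983, 1--26.

\bibitem[BdO08]{BdO}
F.~Bogomolov and B.~De Oliveira, \emph{Symmetric tensors and geometry of $\PP^N$ subvarieties}, Geom. Funct. Anal. \textbf{18} (2008), 637--656.

\bibitem[Bot26]{Bot}
A.~Bottini, \emph{The tangent bundle of a generalized Kummer fourfold is obstructed}, arXiv:2608.24860.

\bibitem[CLS11]{CLS}
D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[FG11]{FG}
S.~A. Filippini and A.~Garbagnati, \emph{A rigid Calabi--Yau 3-fold}, arXiv:1102.1854.

\bibitem[Gav21]{Gav}
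V.~Gavran, \emph{Tangent bundle of a manifold of $\mathrm{K3}^{[2]}$-type is rigid}, arXiv:2103.13522.

\bibitem[Har67]{Har}
R.~Hartshorne, \emph{Local cohomology} (a seminar given by A.~Grothendieck), Lecture Notes in Math. 41, Springer, 1967.

\bibitem[Huy95]{Huy}
D.~Huybrechts, \emph{The tangent bundle of a Calabi--Yau manifold -- deformations and restriction to rational curves}, Comm. Math. Phys. \textbf{171} (1995), 139--158.

\bibitem[Kob87]{Kob}
S.~Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton Univ. Press, 1987.

\bibitem[Muk84]{Muk}
S.~Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. \textbf{77} (1984), 101--116.

\bibitem[Nor83]{Nori}
M.~V. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 305--344.

\bibitem[OS11]{OS}
K.~Oguiso and S.~Schr\"oer, \emph{Enriques manifolds}, J. Reine Angew. Math. \textbf{661} (2011), 215--235.

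\bibitem[Pet19]{Pet}
T.~Peternell, \emph{Deformations of the tangent bundle of projective manifolds}, arXiv:1910.07984.

\bibitem[Rei83]{Reid}
M.~Reid, \emph{Minimal models of canonical $3$-folds}, Algebraic varieties and analytic varieties, Adv. Stud. Pure Math. 1, 1983, 131--180.

\bibitem[SW85]{SW}
A.~Strominger and E.~Witten, \emph{New manifolds for superstring compactification}, Comm. Math. Phys. \textbf{101} (1985), 341--361.

\bibitem[Wan26]{Wan}
X.~Wan, \emph{Rigid and obstructed tangent bundles on Calabi--Yau threefolds}, arXiv:2609.27271.

\bibitem[Yau78]{Yau}
S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}
\end{document}
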